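\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\title{\scshape Reverse isoperimetric inequalities\\ without plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the reverse isoperimetric inequality of Chass\'e, Hicks and Nho for pseudoholomorphic polygons. The proof applies Stokes' theorem to one coordinate function at a time and needs no hypothesis on how the Lagrangians intersect. When the intersections are locally standard, it also bounds the length near the corners.
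\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a compact Lagrangian submanifold of an almost K\"ahler manifold $(X,\omega,J,g)$. The \emph{reverse isoperimetric inequality} says that $J$-holomorphic curves $u$ with boundary on $L$ satisfy
\[
\Length(\partial u)\leq K\cdot\Area(u),
\]
with $K$ independent of $u$. Groman and Solomon \cite{GS} discovered it, with an additional term involving the genus. It is used to confine curves of bounded energy and to prove convergence in family Floer theory \cite{GS,Abo}.

Duval \cite{Duv} found a short proof, which removes the genus term and involves only the area near $L$. He constructs a strictly plurisubharmonic function which vanishes on $L$ and has plurisubharmonic square root, deduces a monotonicity formula, and finishes with the coarea formula.

Floer theory calls for a version with several Lagrangians. Abouzaid \cite[Appendix A.1]{Abo} proposed cutting off Duval's function near their intersections. Chass\'e, Hicks and Nho \cite{CHN} pointed out that the result need not be plurisubharmonic. They proved the inequality, away from locally standard intersections, by computing the Levi form of the product of the distances to two Lagrangian planes and gluing this model to Duval's function. Casals and Nho \cite{CN} later obtained a truncated inequality in their work on spectral networks, using a bump function, truncated area functions and the coarea formula.

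In this note we replace the distance to the Lagrangian by the individual coordinates $y_a$ of a chart in which the Lagrangian is $\{y=0\}$. We cut off the $1$-forms $d^cy_a$, and we need only the size of the derivatives of the resulting forms, never their sign. Cutoffs are therefore harmless, and the problem becomes local.

\subsection*{Results and strategy of proof}

Let $(X,J)$ be an almost complex manifold of dimension $2n$ with a $J$-invariant metric $g$. Let $L_1,\dots,L_m$ be closed embedded $n$-manifolds in $X$ which are totally real, that is, $TL_i\cap JTL_i=0$. Lagrangians in an almost K\"ahler manifold are totally real. Write $U_s$ for the set of points at distance less than $s$ from $L=\bigcup_iL_i$. For small $s$, this is the union of the tubular neighbourhoods of radius $s$.

By a \emph{curve} we mean a smooth $J$-holomorphic map $u:S\to X$, where $S$ is a compact Riemann surface with finitely many boundary points removed, and each component of $\partial S$ is labelled by some $L_i$ and mapped into it. Nothing is assumed at the punctures. We write $\partial_iu$ for the restriction of $u$ to the components labelled by $L_i$. For $E\subset X$, we denote by $\Area(u\cap E)$ and $\Length(\partial u\cap E)$ the area of $u$ on $u^{-1}(E)$ and its length on $\partial S\cap u^{-1}(E)$. As in \cite{GS,Duv}, these count multiplicities; Remark~\ref{rem:sets} treats the count without multiplicities.

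\begin{mainthm}\label{thm:main}
For every open neighbourhood $B$ of $\bigcup_{i\neq j}L_i\cap L_j$ there is a constant $K>0$, depending only on $(X,J,g,L_i)$ and $B$, such that for all curves $u$ and all $0<s\leq1$,
\[
s\cdot\Length(\partial u\cap B^c)\leq K\cdot\Area(u\cap U_s).
\]
\end{mainthm}

This contains the main theorem of \cite{CHN}, in which the $L_i$ are Lagrangian and their intersections are pairwise disjoint and \emph{locally standard}. The last condition means that each point of $L_i\cap L_j$ has a $J$-holomorphic Darboux chart in which the two Lagrangians are $\sqrt{-1}\R^n$ and $\R^{n-k}\times\sqrt{-1}\R^k$, for some $k$. Under those hypotheses the same argument gives more.

\begin{mainthm}\label{thm:corners}
If the intersections $L_i\cap L_j$ are pairwise disjoint and locally standard, then the inequality of Theorem~\ref{thm:main} holds with $B=\emptyset$.
\end{mainthm}

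The proof has three steps.
\begin{description}
\item[Section~\ref{sec:boundary}] We state a boundary estimate for one real function on a Riemann surface.
\item[Section~\ref{sec:local}] We apply it to the functions $y_a\circ u$ to bound the length in one chart.
\item[Section~\ref{sec:global}] We sum over finitely many charts.
\end{description}
The boundary estimate is proved in Section~\ref{sec:lemma}, from the theorems of Sard and Stokes.

\section{The reverse isoperimetric inequality}

\subsection{A boundary estimate}\label{sec:boundary}

For a function $f$ on an almost complex manifold, set $d^cf=-df\circ J$. If $u$ is $J$-holomorphic, then $u^*d^cf=d^c(f\circ u)$. In an integral, $|\beta|$ denotes the density defined by the restriction of the form $\beta$ to the domain of integration.

\begin{lemma}\label{lem:boundary}
Let $\Sigma$ be a Riemann surface with boundary, not necessarily compact. Let $v$ and $\eta$ be smooth real functions on $\Sigma$, with $\eta$ nonnegative and compactly supported. Suppose that the form $v\,d^cv$ restricts to zero on $\partial\Sigma$, as it does when $v|_{\partial\Sigma}=0$. Then
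\[
\int_{\partial\Sigma}|\eta\,d^cv|\leq\int_\Sigma|d(\eta\,d^cv)|.
\]
\end{lemma}

This is a weighted variant of the classical estimate $\|\partial_\nu v\|_{L^1(\partial\Sigma)}\leq\|\Delta v\|_{L^1(\Sigma)}$ for functions vanishing on the boundary, a relative of Kato's inequality; see Brezis and Ponce \cite{BP}. Theorem~\ref{thm:main} uses only the case $v|_{\partial\Sigma}=0$.

\subsection{The local inequality}\label{sec:local}

\begin{definition}
A smooth chart $(x,y):W\to\R^n\times\R^n$ of $X$ is \emph{adapted to $L_i$} if $L_i\cap W=\{y=0\}$ and the forms $y_a\,d^cy_a$, $1\leq a\leq n$, restrict to zero on every $L_j\cap W$.
\end{definition}

The second condition is automatic for $j=i$. So any submanifold chart for $L_i$ which misses the other $L_j$ is adapted.

\begin{proposition}\label{prop:local}
Let $p\in L_i$ lie in a chart $W$ adapted to $L_i$. There are a neighbourhood $V$ of $p$ in $L_i$ and a constant $K_p$ such that for all curves $u$ and all $0<s\leq1$,
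\[
s\cdot\Length(\partial_iu\cap V)\leq K_p\cdot\Area(u\cap W\cap U_s).
\]
\end{proposition}

\begin{proof}
Choose a smooth function $\chi\geq0$ which equals $1$ near $p$ and is supported in a compact coordinate ball in $W$ centred at $p$. On this ball, $\dist((x,y),L_i)\leq c|y|$ for some $c>0$. Choose a smooth function $\theta\geq0$ on $\R^n$, compactly supported in $\{|y|<1/c\}$, with $\theta(0)=1$. Define
\[
\alpha_a=\chi\cdot\theta(y/s)\,d^cy_a,\qquad 1\leq a\leq n.
\]
These $1$-forms are supported in $W\cap U_s$. By the product rule, there is a constant $C$ independent of $s\in(0,1]$ with
\begin{equation}\label{eq:size}
\|\alpha_a\|_\infty\leq C,\qquad\|d\alpha_a\|_\infty\leq C/s.
\end{equation}
On $L_i$ near $p$ we have $\alpha_a=d^cy_a$. If all of these forms vanish on a vector $\xi\in T_pL_i$, then $J\xi\in\ker dy=T_pL_i$, and so $\xi=0$. By continuity there are a neighbourhood $V$ of $p$ in $L_i$ and a constant $C'$, both independent of $s$, with
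\begin{equation}\label{eq:length}
|\xi|\leq C'\sum_a|\alpha_a(\xi)|\qquad\text{for all }\xi\in TV.
\end{equation}

Let $u$ be a curve. We may assume that $\Area(u\cap W\cap U_s)$ is finite. On $\Sigma=u^{-1}(W)$, set $v=y_a\circ u$ and $\eta=(\chi\cdot\theta(y/s))\circ u$. Then $\eta\,d^cv=u^*\alpha_a$, and $v\,d^cv$ restricts to zero on $\partial\Sigma$ because the chart is adapted. If $\eta$ has compact support, Lemma~\ref{lem:boundary} gives
\begin{equation}\label{eq:key}
\int_{\partial S}|u^*\alpha_a|\leq\int_S|u^*d\alpha_a|.
\end{equation}
This covers the usual situation in Theorem~\ref{thm:main}, where $u$ converges at the punctures to intersection points outside $W$.

To obtain \eqref{eq:key} in general, fix a smooth nondecreasing function $\zeta$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Let $\zeta_\delta$ equal $\zeta(|z|/\delta)$ in a half-disc coordinate $z$ at each puncture, and $1$ elsewhere. The lemma applies to $\zeta_\delta\eta$ and yields
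\[
\int_{\partial S}\zeta_\delta|u^*\alpha_a|\leq\int_S|u^*d\alpha_a|+\|d\zeta_\delta\|_{L^2}\,\|u^*\alpha_a\|_{L^2(\supp d\zeta_\delta)}.
\]
By scale invariance, $\|d\zeta_\delta\|_{L^2}$ does not depend on $\delta$. Since energy equals area for $J$-holomorphic maps, $u^*\alpha_a$ is in $L^2(S)$. The last term therefore tends to $0$ with $\delta$, which proves \eqref{eq:key}.

Combining \eqref{eq:length}, \eqref{eq:key} and \eqref{eq:size}, we get
\[
\Length(\partial_iu\cap V)\leq C'\sum_a\int_S|u^*d\alpha_a|\leq\frac{nCC'}{s}\Area(u\cap W\cap U_s).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:corners}}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A point of $L_i\setminus B$ lies on no other $L_j$, so it has a submanifold chart which misses them all. Cover each compact set $L_i\setminus B$ by finitely many of the neighbourhoods $V$ from Proposition~\ref{prop:local}, and add the inequalities.
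\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corners}]
By the same covering argument, it is enough to find a chart adapted to $L_i$ at each $p\in L_i\cap L_j$. Take a standard chart at $p$ which misses the remaining Lagrangians. In its holomorphic coordinates $z_a=x_a+\sqrt{-1}y_a$, both $L_i$ and $L_j$ are products of real and imaginary axes. After multiplying some of the $z_a$ by $\sqrt{-1}$, this is still so and $L_i=\{y=0\}$. For each $a$, one of $x_a,y_a$ vanishes identically on $L_j$. Hence $y_a\,d^cy_a=-y_a\,dx_a$ restricts to zero on $L_j$.
\end{proof}

\begin{remark}
Compactness of the $L_i$ is used only to add up the local inequalities. Theorem~\ref{thm:main} thus holds for properly embedded $L_i$ whenever the sets $L_i\setminus B$ can be covered by neighbourhoods $V$ whose constants $K_p$ are bounded and whose charts $W$ have bounded overlap. Some uniformity at infinity is needed; see the example in \cite[Section 1.4]{GS}.
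\end{remark}

\section{Proof of Lemma~\ref{lem:boundary}}\label{sec:lemma}

As in \cite{Duv}, we apply Stokes' theorem along level sets which approach the boundary.

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
By Sard's theorem, there are arbitrarily small $\eps>0$ such that $\pm\eps$ are regular values of both $v$ and $v|_{\partial\Sigma}$. For such $\eps$, the set $\{v\geq\eps\}$ is a surface, possibly with corners. It is bounded by $\{v=\eps\}$ and by a part of $\partial\Sigma$, on which $d^cv$ restricts to zero because $v\neq0$ there.

Let $j$ be the complex structure of $\Sigma$. If $\tau$ is a positively oriented tangent vector to $\{v=\eps\}$, then $j\tau$ points into $\{v\geq\eps\}$, so $d^cv(\tau)=-dv(j\tau)<0$. Stokes' theorem therefore reads
\[
\int_{\{v=\eps\}}|\eta\,d^cv|=-\int_{\{v\geq\eps\}}d(\eta\,d^cv).
\]
Adding the same identity for $-v$, we find
\begin{equation}\label{eq:level}
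\int_{\{|v|=\eps\}}|\eta\,d^cv|\leq\int_{\{|v|\geq\eps\}}|d(\eta\,d^cv)|.
\end{equation}

Let $O\subset\partial\Sigma$ be the open set where the restriction of $d^cv$ to $\partial\Sigma$ is nonzero. Along $O$, the function $v$ vanishes and has nonzero normal derivative. So every compact $1$-dimensional submanifold $I\subset O$ has a smooth collar $I\times[0,\eps_0)\subset\Sigma$ on which $|v|$ is the second coordinate. By \eqref{eq:level},
\[
\int_I|\eta\,d^cv|=\lim_{\eps\to0}\int_{I\times\{\eps\}}|\eta\,d^cv|\leq\int_\Sigma|d(\eta\,d^cv)|.
\]
Exhausting $O$ by such $I$ proves the lemma, since $\partial\Sigma\setminus O$ contributes nothing to the boundary integral.
\end{proof}

This completes the proofs of both theorems. We end with a variant which they do not use.

\begin{remark}\label{rem:sets}
For curves which extend continuously over the punctures, Theorem~\ref{thm:main} also holds for the Hausdorff measures $\mathcal H^1(u(\partial S)\setminus B)$ and $\mathcal H^2(u(S)\cap U_s)$ of the images. One divides by the multiplicity, as follows.

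Discard the constant components of $u$ and put $\Omega=S\setminus u^{-1}(L)$, so that $u:\Omega\to X\setminus L$ is proper. We use two standard facts \cite[Lemmas 2.4.1 and 2.4.3]{MS}: the fibres and the critical set of $u|_\Omega$ are discrete, and two embedded $J$-holomorphic discs through a point either agree near it or have an isolated intersection there. By properness, the preimage $F$ of the critical values is closed and discrete in $\Omega$, and the number $\#u^{-1}(u(z))$ is constant on a punctured neighbourhood of each point of $\Omega\setminus F$. As $F$ disconnects no component of $\Omega$, this number agrees off a countable set with a locally constant function $\mu$ on $\Omega$.

Take $v$ and $\eta$ as in Proposition~\ref{prop:local}, for a chart which misses the other $L_j$. Then $\{|v|\geq\eps\}\cap\supp\eta$ is a compact subset of $\Omega$, so the proof of \eqref{eq:level} applies with $\eta/\mu$ in place of $\eta$. By the area formula and \eqref{eq:size},
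\[
\int_{u(\{|v|=\eps\})}|\alpha_a|\leq\frac Cs\,\mathcal H^2(u(S)\cap U_s),
\]
where each point of the image is counted once. Suppose that $u$ is injective on a compact set $E\subset O$. Since $u$ is an immersion along $O$, it is injective near $E$, hence on $E\times\{\eps\}$ for small $\eps$. Letting $\eps\to0$ shows that $\int_E|u^*\alpha_a|$ obeys the same bound. By inner regularity, and because $u^*\alpha_a$ restricts to zero on $\partial S\setminus O$, the bound holds for every Borel set $E\subset\partial S$ on which $u$ is injective.

Finally, cover the noncritical points of $u|_{\partial S}$ by countably many arcs on which $u$ is injective, and delete from each arc the points whose image is attained on an earlier one. The union of what remains is such a set $E$, and $u(E)$ has full $\mathcal H^1$-measure in $u(\partial S)$. Now apply \eqref{eq:length} and sum over the charts as before.
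\end{remark}

\end{document}
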